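\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\title{Extensions and quotients of Frobenius tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bfk}{\Bbbk}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\Vect}{\mathbf{Vec}}
\newcommand{\fd}{\mathtt{fd}}
\newcommand{\cC}{\mathcal{C}}
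\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\coK}{{}^{\mathrm{co}K}\!H}

\begin{document}

\begin{abstract}
Shibata and Shimizu proved that the middle term of an exact sequence of tensor categories is Frobenius if and only if the outer terms are, provided that the ind-adjoint of the quotient functor is exact. We show that this ind-adjoint is always exact, which settles Natale's question with no extra hypothesis. We then study the existence of the third term. We prove that the de-equivariantization of a Frobenius tensor category by an affine group scheme is a Frobenius tensor category in characteristic zero, and in every characteristic in the braided case.
\end{abstract}

\maketitle

\section{Introduction}

A Hopf algebra is \emph{co-Frobenius} if it has a non-zero cointegral, the algebraic counterpart of a Haar measure. This property can be read off from the comodules: it says that injective hulls of simple comodules are finite-dimensional. Tensor categories with the corresponding property were named \emph{Frobenius} by Andruskiewitsch, Cuadra and Etingof \cite{ACE}.

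Andruskiewitsch and Cuadra \cite[Theorem 2.10]{AC} considered an exact sequence $A \to H \to K$ of Hopf algebras with $H$ faithfully coflat over $K$, and proved that $H$ is co-Frobenius if and only if $A$ and $K$ are. Natale \cite[Question 6.12]{Nat} asked whether Frobenius tensor categories are closed under extensions in the sense of Brugui\`eres and Natale \cite{BN}. Shibata and Shimizu \cite[Theorem 1.2]{SS} proved the categorical version of the theorem of Andruskiewitsch and Cuadra under the assumption that an ind-adjoint of the quotient functor is exact. Our first result is that this assumption is always satisfied.

\begin{theorem}[= Theorems \ref{thm:exact} and \ref{thm:main}]
\label{thm:intro-1}
Let $\cC' \to \cC \xrightarrow{\ F\ } \cD$ be any exact sequence of tensor categories. Then:
\begin{enumerate}
\item[(a)] An ind-adjoint of $F$ is exact.
\item[(b)] $\cC$ is Frobenius if and only if both $\cC'$ and $\cD$ are.
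\end{enumerate}
\end{theorem}

For finite tensor categories, (a) follows from the theorem of Etingof and Ostrik \cite{EO} that surjective tensor functors preserve projective objects. For functors induced by maps of Hopf algebras, it can be deduced from results of Skryabin \cite[Theorem 4.6]{Sk1} and Masuoka and Wigner \cite[Theorem 2.1]{MW}. Our proof is short and uses neither finiteness nor a fiber functor. Example~\ref{ex:sharp} shows that the theorem fails if normality is dropped, or if dominance is weakened to surjectivity.

The `if' part of (b) is a case of a criterion valid for all tensor functors. Call an ind-object \emph{residually finite} if the kernels of its morphisms to objects of finite length have zero intersection.

\begin{theorem}[= Theorem \ref{thm:criterion}]
\label{thm:intro-2}
Let $F: \cC \to \cD$ be a tensor functor with ind-adjoint $G$, and suppose that $\cD$ is Frobenius. Then $\cC$ is Frobenius if and only if $G(\one)$ is residually finite.
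\end{theorem}

This replaces the sufficient condition $G(\cD) \subset \cC$ of \cite[Theorem 1.1 (b)]{SS} by a necessary and sufficient one.

Theorem \ref{thm:intro-1} presupposes that the quotient $\cD$ exists as a tensor category, and in applications this is the hard point. Given an affine group scheme $\GG$ and a central inclusion $\Rep(\GG) \to \cC$, the candidate for $\cD$ is the category of finitely generated $\cO(\GG)$-modules in $\Ind(\cC)$. In \cite[Theorem 1.4]{SS} it is assumed to be a tensor category. We show that this can fail (Example \ref{ex:nonrigid}), and we prove:

\begin{theorem}[= Theorem \ref{thm:deeq}]
\label{thm:intro-3}
Suppose that $\GG$ is geometrically reduced (as it always is in characteristic zero), or that $\cC$ is braided and the central structure of the inclusion is given by the braiding. Then $\cC$ is Frobenius if and only if $\cO(\GG)$ is co-Frobenius and $\cD$ is a Frobenius tensor category.
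\end{theorem}

The new assertion is that the Frobenius property of $\cC$ forces $\cD$ to be abelian, locally finite and rigid. The closest earlier results on rigidity of such categories are those of Coulembier, Stroi\'nski and Zorman \cite{CSZ} for finite $\cC$, of Shimizu and Yadav \cite[Theorem C]{SY} for simple current algebras in characteristic zero, and of Coulembier and Sherman \cite[Theorem A]{CS} for a class of symmetric categories of moderate growth. The last two do not require $\cC$ to be Frobenius. Theorem \ref{thm:intro-3} does, but it allows non-abelian $\GG$ and needs no symmetry or growth condition on $\cC$. We leave open the case where $\GG$ is not geometrically reduced and the central structure does not come from a braiding.

Finally, we remove the coflatness assumption from the theorem of Andruskiewitsch and Cuadra. Hopf algebras are assumed to have bijective antipodes.

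\begin{theorem}[= Theorem \ref{thm:Hopf}]
\label{thm:intro-4}
Let $A$ be a Hopf subalgebra of $H$ with $HA^+ = A^+H$, and put $K = H/HA^+$. Then $H$ is co-Frobenius if and only if $A$ and $K$ are co-Frobenius and $A = \coK$. In this case $H$ is faithfully flat over $A$ and faithfully coflat over $K$.
\end{theorem}

\subsection*{Organization of this paper}
Section \ref{sec:prelim} collects known facts on Frobenius tensor categories. Theorem \ref{thm:intro-2} is proved in Section \ref{sec:functors}, and Theorem \ref{thm:intro-1} in Section \ref{sec:exact}. In Section \ref{sec:quotient} we construct exact sequences with a given Frobenius middle term (Theorem \ref{thm:quotient}); the key step is Lemma \ref{lem:key}. Theorems \ref{thm:intro-3} and \ref{thm:intro-4} are derived in Section \ref{sec:app}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}
We work over an arbitrary field $\bfk$ and follow the conventions of \cite{EGNO,SS}. Thus a tensor category is a locally finite abelian rigid monoidal category with bilinear tensor product and absolutely simple unit $\one$. Tensor functors are linear, exact and strong monoidal, hence faithful. The left dual $X^\vee$ comes with $\ev: X^\vee \otimes X \to \one$ and $\coev: \one \to X \otimes X^\vee$, and ${}^\vee\!X$ is the right dual. We write $\Vect$ for the category of all vector spaces and $W \otimes_\bfk M$ for the copower of an object $M$ by $W \in \Vect$. The category of right $H$-comodules is $\Mod^H$, and $\Mod^H_\fd$ consists of the finite-dimensional ones.

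Let $\cC$ be a tensor category. Objects of $\cC$ are called the \emph{finite} objects of the ind-completion $\Ind(\cC)$, and every ind-object is the directed union of its finite subobjects. The tensor product of $\Ind(\cC)$ is exact and cocontinuous in each variable, and a tensor product of non-zero objects is non-zero.

A \emph{tensor subcategory} $\cC' \subset \cC$ is a full subcategory containing $\one$ and closed under subquotients, finite direct sums, tensor products and duals. Every object of $\cC$ has a largest quotient lying in $\cC'$. For a tensor functor $F: \cC \to \cD$, the subquotients of the objects $F(X)$ form a tensor subcategory $\Img(F) \subset \cD$. An \emph{ind-adjoint} of $F$ is a right adjoint of the induced exact functor $\Ind(\cC) \to \Ind(\cD)$. We call $F$ \emph{dominant} if each object of $\cD$ is a subobject, or equivalently by duality a quotient, of some $F(X)$.

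\subsection{Frobenius tensor categories}
A tensor category is \emph{Frobenius} if it has enough injective objects. We use the following characterization.

\begin{lemma}[{\cite[Theorem 5.7]{SSN}, \cite[Lemma 4.4]{SS}}]
\label{lem:char}
Each of the following conditions on a tensor category $\cC$ is equivalent to $\cC$ being Frobenius:
\begin{enumerate}
\item $\cC$ has a non-zero projective object.
\item $\cC$ has a non-zero injective object.
\item $\cC \approx \Mod^Q_\fd$ for a quasi-co-Frobenius coalgebra $Q$.
\item Some injective object of $\Ind(\cC)$ has a non-zero morphism to a finite object.
\end{enumerate}
\end{lemma}

If $\cC$ is Frobenius, $P_\one$ and $I_\one$ denote the projective cover and the injective hull of $\one$. The next facts are standard.

\begin{lemma}
\label{lem:basic}
Let $\cC$ be a Frobenius tensor category.
\begin{enumerate}
\item[(a)] An object of $\Ind(\cC)$ is projective if and only if it is injective, if and only if it is a direct sum of projective objects of $\cC$.
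\item[(b)] If $P \in \cC$ is projective, then so are its duals and $P \otimes Y$ for all $Y \in \Ind(\cC)$.
\item[(c)] There is a natural isomorphism $\Hom(Y, I_\one) \cong \Hom(P_\one, Y)^*$ for $Y \in \Ind(\cC)$.
\item[(d)] Every tensor subcategory of $\cC$ is Frobenius.
\item[(e)] For every tensor functor $F: \mathcal{B} \to \cC$, the functor $\mathcal{B} \to \Img(F)$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This holds for comodules over any quasi-co-Frobenius coalgebra; see \cite[Theorems 2.4.16 and 3.3.4]{DNR}.

(b) Duality exchanges projective and injective objects. For finite $Y$, the functor $\Hom(P \otimes Y, -) \cong \Hom(P, - \otimes Y^\vee)$ is exact. In general $P \otimes Y$ is a directed union of injective objects in a locally noetherian category, hence injective. Now use (a).

(c) Choose a linear form $\tau$ on $\Hom(P_\one, I_\one)$ that is non-zero on $P_\one \to \one \to I_\one$, and send $\phi$ to $\tau(\phi \circ -)$. This map is bijective when $Y$ is simple. Both sides are exact in $Y$ and turn directed unions into limits, so it is always bijective.

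(d) This is Sullivan's argument, as used in \cite[Theorem 4.5]{SS}. The injective hull of $\one$ in $\Ind(\cC')$ is an essential extension of $\one$ in $\Ind(\cC)$. Hence it embeds in $I_\one$ and is finite.

(e) By (d), $\Img(F)$ is Frobenius. Its injective objects are projective, and a projective-injective subquotient of $F(X)$ is a direct summand of $F(X)$.
\end{proof}

\section{Frobenius property and ind-adjoints}
\label{sec:functors}

An object $M \in \Ind(\cC)$ is \emph{residually finite} if for every non-zero morphism $u: Y \to M$ there are $V \in \cC$ and $v: M \to V$ with $vu \ne 0$. If $\cC$ is Frobenius, every ind-object is residually finite, since it embeds in a direct sum of finite objects by Lemma \ref{lem:basic} (a). Given a tensor functor to a Frobenius category, it suffices to test a single object.

\begin{theorem}
\label{thm:criterion}
Let $F: \cC \to \cD$ be a tensor functor with ind-adjoint $G$, and suppose that $\cD$ is Frobenius. Then $\cC$ is Frobenius if and only if $G(\one)$ is residually finite.
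\end{theorem}

\begin{proof}
Only the `if' part remains. The object $G(\one)$ represents $\Hom(F(-), \one)$, so it does not change when $\cD$ is replaced by $\Img(F)$. By Lemma \ref{lem:basic} (d) and (e), we may therefore assume that $F$ is dominant.

Let $\pi: P \to \one$ be the projective cover in $\cD$. Since $P$ is injective and $G$ has an exact left adjoint, $G(P)$ is injective. There is an epimorphism $F(X) \to P$, and its composite with $\pi$ is non-zero. By adjunction, $G(\pi) \ne 0$. Hence $v \circ G(\pi) \ne 0$ for some morphism $v$ from $G(\one)$ to a finite object, and Lemma \ref{lem:char} (4) applies.
\end{proof}

\section{Exact sequences of tensor categories}
\label{sec:exact}

\subsection{Exactness of the ind-adjoint}
An object is \emph{trivial} if it is a finite direct sum of copies of $\one$. A tensor functor $F: \cC \to \cD$ is \emph{normal} if, for each $X \in \cC$, the largest trivial subobject of $F(X)$ is the image of a subobject of $X$. By duality, one may replace `subobject' by `quotient' in both places. Following \cite{BN}, a sequence of tensor functors $\cC' \to \cC \xrightarrow{F} \cD$ is \emph{exact} if $F$ is dominant and normal and the first functor identifies $\cC'$ with
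\[
\Ker(F) = \{ X \in \cC \mid \text{$F(X)$ is trivial} \}.
\]
If $G$ is an ind-adjoint of $F$, then by \cite[Lemma 4.2]{SS},
\begin{equation}
\label{eq:normal}
\text{$F$ is normal} \iff G(\one) \in \Ind(\Ker(F)).
\end{equation}

The next lemma says that an epimorphism in $\cD$ onto $F(X)$ is refined by one coming from $\cC$. Its reduction to the unit object parallels Doi's criterion for injectivity of comodule algebras \cite{Doi}.

\begin{lemma}
\label{lem:refine}
Let $F: \cC \to \cD$ be dominant and normal, and let $p: Y \to F(X)$ be an epimorphism in $\cD$. Then there are an epimorphism $e: X' \to X$ in $\cC$ and a morphism $h: F(X') \to Y$ such that $p h = F(e)$.
\end{lemma}

\begin{proof}
\underline{The case $X = \one$}.
By dominance we may assume $Y = F(Z)$. By normality there is an epimorphism $q: Z \to Z_0$ such that $F(q)$ is the largest trivial quotient of $F(Z)$. Thus $p = p_0 F(q)$ for an epimorphism $p_0: F(Z_0) \to \one$. As $F(Z_0)$ is trivial, $p_0$ has a section $s: \one \to F(Z_0)$.

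Pull back the epimorphism $q \otimes \id: Z \otimes Z_0^\vee \to Z_0 \otimes Z_0^\vee$ along $\coev_{Z_0}$. We get an epimorphism $e: X' \to \one$ and a morphism $j: X' \to Z \otimes Z_0^\vee$ with $(q \otimes \id) j = \coev_{Z_0}\, e$. Identify $F(Z_0^\vee)$ with $F(Z_0)^\vee$ and put $h = (\id_{F(Z)} \otimes s^\vee) F(j)$. Then
\[
F(q) h = (\id \otimes s^\vee)\, \coev_{F(Z_0)}\, F(e) = s F(e),
\]
and so $ph = p_0 s F(e) = F(e)$.

\medskip
\underline{The general case}.
Pull back $p \otimes \id: Y \otimes F(X)^\vee \to F(X) \otimes F(X)^\vee$ along $\coev_{F(X)}$. We get an epimorphism $p': Y' \to \one$ and $u: Y' \to Y \otimes F(X)^\vee$ with $(p \otimes \id) u = \coev_{F(X)}\, p'$. The first case gives an epimorphism $e': X'' \to \one$ and $h': F(X'') \to Y'$ with $p'h' = F(e')$. Put
\[
X' = X'' \otimes X, \qquad e = e' \otimes \id_X, \qquad
h = (\id_Y \otimes \ev_{F(X)})(u h' \otimes \id_{F(X)}).
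\]
The zig-zag identity gives $ph = F(e') \otimes \id_{F(X)} = F(e)$.
\end{proof}

\begin{theorem}
\label{thm:exact}
An ind-adjoint $G$ of a dominant normal tensor functor $F: \cC \to \cD$ is exact.
\end{theorem}

\begin{proof}
As a right adjoint, $G$ is left exact. Let $p: Y \to Z$ be an epimorphism in $\Ind(\cD)$ and let $X \subset G(Z)$ be a finite subobject, with adjoint morphism $f: F(X) \to Z$. The pullback of $p$ along $f$ is an epimorphism onto the finite object $F(X)$, so it restricts to an epimorphism on a finite subobject. Applying Lemma \ref{lem:refine} to this restriction, we find an epimorphism $e: X' \to X$ such that $f F(e)$ factors through $p$. By adjunction, $X' \to X \subset G(Z)$ factors through $G(p)$. Hence the image of $G(p)$ contains every finite subobject of $G(Z)$.
\end{proof}

\subsection{Natale's question}
We can now give the unconditional answer.

\begin{theorem}
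\label{thm:main}
For an exact sequence $\cC' \to \cC \xrightarrow{F} \cD$ of tensor categories, the following are equivalent:
\begin{enumerate}
\item $\cC$ is Frobenius.
\item $\cC'$ and $\cD$ are Frobenius.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be an ind-adjoint of $F$.

\medskip
\underline{(1) $\Rightarrow$ (2)}.
The category $\cC'$ is Frobenius by Lemma \ref{lem:basic} (d). For $\cD$ we argue as in \cite{SS}. By Theorem \ref{thm:exact}, the functor $\Hom(F(P_\one), -) \cong \Hom(P_\one, G(-))$ is exact. So $F(P_\one)$ is a non-zero projective object of $\cD$.

\medskip
\underline{(2) $\Rightarrow$ (1)}.
By \eqref{eq:normal}, $G(\one)$ lies in $\Ind(\cC')$. It is residually finite because $\cC'$ is Frobenius. Now apply Theorem \ref{thm:criterion}.
\end{proof}

\begin{example}
\label{ex:sharp}
Let $\bfk = \mathbb{C}$, let $B \subset SL_2$ be a Borel subgroup, and let $B_u$ be its unipotent radical. The category $\Rep(SL_2)$ is semisimple. Neither $\Rep(B)$ nor $\Rep(B_u)$ is Frobenius, since in both the injective hull of $\one$ is infinite-dimensional. Restriction to $B_u$ is dominant, but not normal. Restriction to $B$ is normal, because $B$-invariant vectors are $SL_2$-invariant, and every object of $\Rep(B)$ is a subquotient of a restricted one. So Theorems \ref{thm:exact} and \ref{thm:main} fail both without normality and with dominance weakened to $\Img(F) = \cD$.
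\end{example}

\section{Quotients of Frobenius tensor categories}
\label{sec:quotient}

Throughout this section, $\cC$ is a Frobenius tensor category and $\cC'$ is a tensor subcategory. We want to complete $\cC' \to \cC$ to an exact sequence.

\subsection{Regular algebras}

\begin{definition}
An algebra $A$ in $\Ind(\cC')$ is \emph{regular for $\cC'$} if $W \mapsto W \otimes_\bfk A$ is an equivalence from $\Vect$ to the category $\Ind(\cC')_A$ of right $A$-modules in $\Ind(\cC')$.
\end{definition}

For example, a Hopf algebra $A$ is regular for $\Mod^A_\fd$ by the fundamental theorem for Hopf modules.

Fix a regular algebra $A$ for $\cC'$. Let $\cT = \Ind(\cC)_A$, a Grothendieck category whose Hom functor we denote by $\Hom_A$. The forgetful functor $U: \cT \to \Ind(\cC)$ has the left adjoint $F_A = (-) \otimes A$. We call $F_A(X)$ with $X \in \cC$ a \emph{finite free} module. These modules are finitely presented, and those with $X$ projective generate $\cT$. The quotients of finite free modules are the finitely generated objects of $\cT$ \cite[Lemma 5.5]{SS}. They form a full subcategory, denoted by $\cD = \mathrm{mod}_\cC(A)$.

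The next lemma says that $A$ behaves like a Frobenius algebra; compare \cite{SY} for simple current algebras.

\begin{lemma}
\label{lem:selfinj}
\begin{enumerate}
\item[(a)] Hom spaces between finite free modules are finite-dimensional.
\item[(b)] If $P \in \cC$ is projective, then $F_A(P)$ is projective and injective in $\cT$.
\item[(c)] There are an integer $n \ge 1$ and a natural isomorphism
\[
\Hom_A(Y, F_A(I_\one^{\oplus n})) \cong \Hom_A(F_A(P_\one), Y)^* \qquad (Y \in \cT).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Hom_A(F_A(X), F_A(X')) \cong \Hom(X'^\vee \otimes X, A) \cong \Hom_A(F_A(Z), A)$, where $Z$ is the largest quotient of $X'^\vee \otimes X$ in $\cC'$. By regularity, $\End_A(A) = \bfk$ and the finitely generated module $F_A(Z)$ is a finite direct sum of copies of $A$.

(b), (c) The cocontinuous functor $U$ has a right adjoint $R$. Since $U$ commutes with $X^\vee \otimes (-)$, we have $R(X) \cong X \otimes R(\one)$ for $X \in \cC$. There are isomorphisms
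\[
\Hom(X, UR(\one)) \cong \Hom(X \otimes A, \one) \cong \Hom(A, {}^\vee\!X),
\]
natural in $X \in \cC$. The image of a morphism $A \to {}^\vee\!X$ lies in $\cC'$, so it is the right dual of a quotient of $X$ lying in $\cC'$. Thus every morphism $X \to UR(\one)$ factors through an object of $\cC'$, that is, $UR(\one) \in \Ind(\cC')$. By regularity, $R(\one) \cong W \otimes_\bfk A$ with $W = \Hom_A(A, R(\one))$. Hence $R(X) \cong W \otimes_\bfk F_A(X)$ for $X \in \cC$.

By Lemma \ref{lem:basic} (c),
\[
\Hom_A(Y, R(I_\one)) \cong \Hom(UY, I_\one) \cong \Hom_A(F_A(P_\one), Y)^*.
\]
For $Y = A$ this space is non-zero, so $W \ne 0$. It is finite-dimensional by (a) and contains $W$, so $n = \dim W$ is finite. This proves (c). As $U$ is exact, $F_A(P)$ is projective and $R(P) \cong F_A(P)^{\oplus n}$ is injective. This proves (b).
\end{proof}

\subsection{Bimodules}
\label{subsec:bimod}
For the rest of this section we assume that $A$ is \emph{central}: it has a half-braiding $\sigma_Y: A \otimes Y \to Y \otimes A$ making it a commutative algebra in the Drinfeld center of $\Ind(\cC)$. We recall the standard consequences (see \cite[Section 5.2]{SS}). Composing the action with $\sigma$ identifies right $A$-modules with left $A$-modules, and makes $\cT$ a full monoidal subcategory of the category of $A$-bimodules, with tensor product $\otimes_A$. The functor $F_A$ is strong monoidal, and $\cD$ is closed under $\otimes_A$. We have $F_A(X) \otimes_A Y \cong X \otimes Y$, while $Y \otimes_A F_A(X)$ is $Y \otimes X$ with $A$ acting on $Y$ through $\sigma_X^{-1}$.

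We shall need bimodules whose left action is not the one induced by $\sigma$. Their Hom functor is denoted by $\Hom_{A|A}$. To avoid confusion, for $Y \in \cT$ and an arbitrary bimodule $B$ we write $Y * B \in \cT$ for the tensor product over $A$ formed with the given left action of $B$.

The algebra $F_A(A)$ in $\cT$ lies in the image of the fully faithful monoidal functor $\Vect \to \cT$. Hence
\[
F_A(A) \cong L \otimes_\bfk A
\]
for an ordinary algebra $L$. Since $A \otimes Y \cong F_A(A) \otimes_A Y \cong L \otimes_\bfk Y$ for $Y \in \cT$, we obtain:
\begin{equation}
\label{eq:bimod}
\text{an $A$-bimodule is an object $B \in \cT$ with an algebra map $L \to \End_A(B)$.}
\end{equation}
Morphisms of bimodules are the $L$-equivariant morphisms of $\cT$. For $Y \in \cT$, the algebra $L$ acts on the bimodule $B \otimes_A Y$ through the first factor.

A left $L$-module $W$ thus gives a bimodule $A_W := W \otimes_\bfk A$. We have $A_L = A \otimes A$, and the regular bimodule $A$ corresponds to a one-dimensional $L$-module, which we denote by $\bfk$. Left $A$-modules in $\Ind(\cC')$ also form a category equivalent to $\Vect$. Therefore each $A_W$ is, as a left module, a direct sum of copies of $A$, and exact sequences of such bimodules split as left modules. It follows that
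\begin{equation}
\label{eq:biexact}
\text{$Y * A_W$ is exact in $Y \in \cT$ and in the $L$-module $W$.}
\end{equation}

Put $P_A = F_A(P_\one)$, and let $\pi: P_A \to A$ be induced by $P_\one \to \one$. With $n$ as in Lemma \ref{lem:selfinj} (c), put
\[
Q_\one = {}^\vee(I_\one^{\oplus n}), \qquad Q = F_A(Q_\one).
\]
Then $Q$ is a non-zero projective object of $\cT$ with left dual $Q^\vee = F_A(I_\one^{\oplus n})$.

\begin{lemma}
\label{lem:lift}
For every bimodule $B$ there are a left $L$-module $E$ and morphisms of bimodules
\[
A_E \otimes_A P_A \xrightarrow{\quad t \quad} B \otimes_A Q \xrightarrow{\quad q \quad} A_E
\]
such that $qt = \id \otimes_A \pi$, and every morphism of bimodules $B \otimes_A Q \to A$ equals $\varepsilon q$ for a morphism of bimodules $\varepsilon: A_E \to A$.
\end{lemma}

\begin{proof}
The functor $\Gamma = \Hom_A(P_A, -): \cT \to \Vect$ is exact and cocontinuous. Let $\tau \in \Gamma(Q^\vee)^*$ correspond to the identity of $Q^\vee$ under Lemma \ref{lem:selfinj} (c). For $W \in \Vect$ consider the natural map
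\[
\Hom_A(Y, W \otimes_\bfk Q^\vee) \to \Hom_\bfk(\Gamma(Y), W), \qquad \phi \mapsto (\id_W \otimes \tau) \Gamma(\phi).
\]
It is bijective for finite free $Y$, because then $Y$ is finitely presented and $\Gamma(Y)$ is finite-dimensional. Both sides turn colimits in $Y$ into limits, so it is bijective for all $Y$. Thus
\begin{equation}
\label{eq:univ}
\Hom_A(Y \otimes_A Q, W \otimes_\bfk A) \cong \Hom_\bfk(\Gamma(Y), W).
\end{equation}
Let $q_Y: Y \otimes_A Q \to \Gamma(Y) \otimes_\bfk A$ correspond to the identity. It is natural in $Y$. By regularity its cokernel has the form $h \otimes \id_A$ for a linear map $h$, and \eqref{eq:univ} forces $h = 0$. So $q_Y$ is an epimorphism.

As $P_A$ is projective, there is $t_0: P_A \to P_A \otimes_A Q$ such that $q_{P_A} t_0$ is $\pi$ followed by the morphism $A \to \Gamma(P_A) \otimes_\bfk A$ given by the element $\id_{P_A} \in \Gamma(P_A)$. Define
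\[
t_Y: \Gamma(Y) \otimes_\bfk P_A \to Y \otimes_A Q
\]
as the morphism corresponding to the linear map $g \mapsto (g \otimes_A \id_Q) t_0$ on $\Gamma(Y)$. Then $t_Y$ is natural in $Y$, and naturality of $q$ gives $q_Y t_Y = \id_{\Gamma(Y)} \otimes \pi$.

Now take $Y = B$ and $E = \Gamma(B)$. By \eqref{eq:bimod} and naturality, $E$ is an $L$-module and $t_B$, $q_B$ are morphisms of bimodules. By \eqref{eq:univ}, a morphism of bimodules $B \otimes_A Q \to A$ equals $\varepsilon q_B$ for some $\varepsilon$ in $\cT$. This $\varepsilon$ is $L$-equivariant because $q_B$ is epic.
\end{proof}

\subsection{Local finiteness}
Consider the functor
\[
S: \cT \to \cT, \qquad S(Y) = P_\one \otimes Y \otimes_A Q.
\]
It is exact and kills no non-zero object. It sends $F_A(X)$ to $F_A(P_\one \otimes X \otimes Q_\one)$, which is projective and injective for $X \in \cC$.

The following argument was suggested by Chirvasitu's use of a bimodule splitting in the cosemisimple case \cite{Chi}. Lemma \ref{lem:lift} serves as a substitute for that splitting.

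\begin{lemma}
\label{lem:key}
If $f$ is a morphism between finite free modules, then $S(\Ker f)$ is projective in $\cT$.
\end{lemma}

\begin{proof}
Put $N = \Ker(f) \otimes_A Q$. We must show that $P_\one \otimes N$ is projective.

\medskip
\underline{Step 1: a predual of $N$}.
The module $N$ is the kernel of $g = f \otimes_A \id_Q$, which we write as $g: F_A(X) \to F_A(X')$ with $X, X' \in \cC$. Let $g_0: X \to X' \otimes A$ be its restriction. The morphism
\[
(\ev_{X'} \otimes \id_A \otimes \id_{X^\vee})(\id_{X'^\vee} \otimes g_0 \otimes \id_{X^\vee})(\id_{X'^\vee} \otimes \coev_X): X'^\vee \to A \otimes X^\vee
\]
extends to a morphism of left modules $g^t: A \otimes X'^\vee \to A \otimes X^\vee$. Let $M$ be the cokernel of $g^t$. For a bimodule $B$ with left action $\ell$, we have
\[
\Hom_{A|A}(A \otimes X^\vee \otimes N, B) \cong \Hom_A(X^\vee \otimes N, B) \cong \Hom_A(N, X \otimes B),
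\]
and likewise for $X'$. By the zig-zag identities, these isomorphisms turn precomposition with $g^t \otimes \id_N$ into postcomposition with $g * B = (\id_{X'} \otimes \ell)(g_0 \otimes \id_B)$. Taking kernels gives $\Hom_{A|A}(M \otimes N, B) \cong \Hom_A(N, \Ker(g * B))$. By \eqref{eq:biexact}, we get an isomorphism
\begin{equation}
\label{eq:predual}
\Hom_{A|A}(M \otimes N, A_W) \cong \Hom_A(N, N * A_W),
\end{equation}
natural in the bimodule $A_W$. Let $e: M \otimes N \to A$ correspond to $\id_N$.

\medskip
\underline{Step 2: $N * e$ is a split epimorphism}.
We have $M \otimes N = B \otimes_A Q$ for the bimodule $B = M \otimes \Ker(f)$. Take $E$, $t$, $q$ as in Lemma \ref{lem:lift}, and write $e = \varepsilon q$. Let $\delta: N \to N * A_E$ correspond to $q$ under \eqref{eq:predual}. By naturality, $(N * \varepsilon)\delta = \id_N$. Since $et = \varepsilon \circ (\id \otimes_A \pi)$, the composite
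\[
N \otimes_A P_A \xrightarrow{\ \delta \otimes_A \id\ } N * (A_E \otimes_A P_A)
\xrightarrow{\ N * t\ } N * (M \otimes N) \xrightarrow{\ N * e\ } N
\]
equals $(N * \varepsilon) \delta (\id_N \otimes_A \pi) = \id_N \otimes_A \pi$. The epimorphism $\id_Q \otimes_A \pi$ splits, as $Q$ is projective. Hence $\id_N \otimes_A \pi$ splits, and so does $N * e$.

\medskip
\underline{Step 3: conclusion}.
We have $N * (M \otimes N) = (N \otimes_A M) \otimes N$, where $N \otimes_A M$ is regarded as an object of $\Ind(\cC)$. Let $c: N \otimes M \to N \otimes_A M$ be the quotient morphism. By Lemma \ref{lem:basic} (b), $\id_{P_\one} \otimes c$ splits in $\Ind(\cC)$. Together with Step 2, this shows that
\[
\id_{P_\one} \otimes \big( (N * e)(c \otimes \id_N) \big): P_\one \otimes N \otimes M \otimes N \to P_\one \otimes N
\]
is a split epimorphism in $\cT$. But $(N * e)(c \otimes \id_N)$ is $\id_N \otimes e$ followed by the action $N \otimes A \to N$. Therefore $P_\one \otimes N$ is a direct summand of $F_A(P_\one \otimes UN)$, which is projective.
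\end{proof}

\begin{lemma}
\label{lem:finite}
The category $\cD$ consists of the objects of finite length of $\cT$ and is a locally finite abelian category. The module $S(N)$ is projective for all $N \in \cD$, and every projective object of $\cT$ is injective.
\end{lemma}

\begin{proof}
Let $f: V \to V'$ be a morphism of finite free modules. We claim that $Y = S(\Ker f)$ is a direct summand of $S(V)$.

By Lemma \ref{lem:key}, $Y$ is a retract of a direct sum of modules $F_A(P)$ with $P \in \cC$ projective. A finitely generated submodule $Y' \subset Y$ lies in a finite subsum $J$. So there are morphisms $Y \to J \to Y$ whose composite is the identity on $Y'$. Since $J$ is injective, the first one extends to $S(V)$. We obtain $u: S(V) \to Y$ that is the identity on $Y'$. In particular, $Y$ is the sum of the images of all morphisms $S(V) \to Y$. These form a subspace of the finite-dimensional space $\End_A(S(V))$, so $Y$ is finitely generated. Taking $Y' = Y$ proves the claim.

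It follows that $S(\Img f)$ is isomorphic to a direct summand of $S(V)$. It is thus injective, and hence a direct summand of $S(V')$. Every finitely generated submodule of $V'$ has the form $\Img f$. So a strictly increasing chain of such submodules yields a strictly increasing chain of direct summands of $S(V')$, whose length is at most $\dim \End_A(S(V'))$. Therefore all submodules of $V'$ are finitely generated, and $V'$ has finite length. For any quotient $N$ of $V'$, the module $S(N)$ is a direct summand of $S(V')$, hence projective.

If $N, N' \in \cD$ are quotients of finite free modules $V, V'$ with $V$ projective, then $\Hom_A(N, N')$ is a subquotient of $\Hom_A(V, V')$, so it is finite-dimensional. Finally, $\cT$ is locally noetherian, so direct sums of injective objects are injective. The last assertion now follows from Lemma \ref{lem:selfinj} (b).
\end{proof}

\subsection{Rigidity}
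We consider the following analogue of exactness of a module category \cite{EO}:
\begin{equation}
\label{eq:E}
\text{$P_\one \otimes N$ is projective in $\cT$ for all $N \in \cD$.}
\end{equation}

\begin{lemma}
\label{lem:rigid}
If \eqref{eq:E} holds, then $\cD$ is a Frobenius tensor category and the sequence $\cC' \to \cC \xrightarrow{F_A} \cD$ is exact.
\end{lemma}

\begin{proof}
Let $\xi$ be a short exact sequence in $\cD$, and let $N \in \cD$. The sequence $P_\one \otimes \xi$ splits, so $P_\one \otimes \xi \otimes_A N$ is exact. The module $P_\one \otimes N$ is a direct summand of a finite free one, so $P_\one \otimes N \otimes_A \xi$ is exact. As $P_\one \otimes (-)$ reflects exactness, $\otimes_A$ is exact in each variable on $\cD$.

Rigidity follows by a standard argument. Take a presentation $V_1 \xrightarrow{f} V_0 \xrightarrow{p} N \to 0$ by finite free modules, which have duals, and let $j: N' \to V_0^\vee$ be the kernel of $f^\vee$. By exactness of $\otimes_A$, the morphism $\ev_{V_0}(j \otimes_A \id)$ induces $N' \otimes_A N \to A$, and $(p \otimes_A \id)\coev_{V_0}$ induces $A \to N \otimes_A N'$. The zig-zag identities follow from those of $V_0$, since $p$ is epic and $j$ is monic. Right duals are obtained in the same way.

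The unit $A$ is absolutely simple by regularity. So $\cD$ is a tensor category by Lemma \ref{lem:finite}, and it is Frobenius since $P_A$ is projective. The functor $F_A$ is dominant by the definition of $\cD$. Regularity gives $\cC' \subset \Ker(F_A)$, and the embedding $X \subset X \otimes A$ gives the reverse inclusion. By Lemma \ref{lem:finite}, $\cT \approx \Ind(\cD)$, so $U$ is an ind-adjoint of $F_A$. Since $U(A) \in \Ind(\cC')$, the functor $F_A$ is normal by \eqref{eq:normal}.
\end{proof}

\begin{theorem}
\label{thm:quotient}
Let $\cC$ be a Frobenius tensor category, and let $A$ be a central regular algebra for a tensor subcategory $\cC'$. Then $\cD = \mathrm{mod}_\cC(A)$ is a locally finite abelian category. Suppose moreover that one of the following holds:
\begin{enumerate}
\item[(a)] $\cC$ has a braiding $b$, and $\sigma = b_{A,-}$.
\item[(b)] The $L$-module $\bfk$ of Subsection \ref{subsec:bimod} has finite projective dimension.
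\end{enumerate}
Then \eqref{eq:E} holds, $\cD$ is a Frobenius tensor category, and $\cC' \to \cC \to \cD$ is an exact sequence.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:finite} and \ref{lem:rigid}, it suffices to prove \eqref{eq:E}. Let $N \in \cD$.

(a) By the hexagon axiom, $b_{N, Q_\one}$ is an isomorphism $N \otimes_A Q \to Q_\one \otimes N$ in $\cT$. So $P \otimes N \cong S(N)$ is projective, where $P = P_\one \otimes Q_\one$. Then $P^\vee \otimes P \otimes N$ is projective too, since $P^\vee \otimes (-)$ has an exact right adjoint. The projective object $P^\vee \otimes P$ maps onto $\one$, so it has $P_\one$ as a direct summand. Hence $P_\one \otimes N$ is projective.

(b) Put $Y = P_\one \otimes N$. The module $Y * A_L = F_A(UY)$ is projective by Lemma \ref{lem:basic} (b). Hence $Y * A_W$ is projective for every projective $L$-module $W$. By \eqref{eq:biexact}, a finite projective resolution of $\bfk$ yields a finite projective resolution of $Y * A = Y$. Projective objects of $\cT$ are injective by Lemma \ref{lem:finite}, so this resolution splits and $Y$ is projective.
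\end{proof}

We do not know whether $\cD$ is always rigid without (a) or (b).

\section{Applications}
\label{sec:app}

\subsection{De-equivariantization}
Let $\GG$ be an affine group scheme and $\cC$ a tensor category. A \emph{central inclusion} is a fully faithful tensor functor $\iota: \Rep(\GG) \to \cC$ together with a braided lift to the Drinfeld center of $\cC$. It makes $\cO(\GG)$ a commutative algebra in the center of $\Ind(\cC)$ \cite[Section 5.2]{SS}.

\begin{theorem}
\label{thm:deeq}
Let $\iota: \Rep(\GG) \to \cC$ be a central inclusion, and put $\cD = \mathrm{mod}_\cC(\cO(\GG))$. Suppose that $\GG$ is geometrically reduced, or that $\cC$ is braided and the lift of $\iota$ is given by the braiding. Then the following are equivalent:
\begin{enumerate}
\item $\cC$ is Frobenius.
\item $\cO(\GG)$ is co-Frobenius and $\cD$ is a Frobenius tensor category.
\end{enumerate}
If they hold, then $\Rep(\GG) \to \cC \to \cD$ is an exact sequence.
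\end{theorem}

\begin{proof}
The implication (2) $\Rightarrow$ (1) is part of \cite[Theorem 1.4]{SS}, which states that if $\cD$ is a tensor category, then $\cC$ is Frobenius exactly when $\cD$ is Frobenius and $\cO(\GG)$ is co-Frobenius.

Assume (1). By Lemma \ref{lem:basic} (e), every object of $\Img(\iota)$ is the kernel of a morphism $\iota(X) \to \iota(X')$. As $\iota$ is full and exact, it identifies $\Rep(\GG)$ with the tensor subcategory $\Img(\iota)$. Hence $A = \cO(\GG)$ is a central regular algebra, and it is co-Frobenius by Lemma \ref{lem:basic} (d). In the braided case we conclude by Theorem \ref{thm:quotient} (a).

Let $\GG$ be geometrically reduced. The algebra $L$ consists of the invariants of the diagonal action of $\GG$ on $A \otimes A$, so $L \cong \cO(\GG)$. If $\GG$ is of finite type, it is smooth. Then $L$ has finite global dimension and Theorem \ref{thm:quotient} (b) applies.

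In general, $A$ is the directed union of finitely generated Hopf subalgebras $A_i = \cO(\GG_i)$ with $\GG_i$ smooth, and \eqref{eq:E} holds for each $A_i$. By Lemma \ref{lem:finite}, any $N \in \cD$ is the cokernel of a morphism of finite free modules. This is given by a morphism $X \to X' \otimes A$ with $X, X' \in \cC$, which factors through some $X' \otimes A_i$. Thus $N \cong N_i \otimes_{A_i} A$ for a finitely generated $A_i$-module $N_i$. The functor $(-) \otimes_{A_i} A$ preserves projective objects, so $P_\one \otimes N \cong (P_\one \otimes N_i) \otimes_{A_i} A$ is projective. Now apply Lemma \ref{lem:rigid}.
\end{proof}

For arbitrary $\cC$ and $\GG$, the category $\cD$ need not be a tensor category. We deduce this from a construction of Skryabin.

\begin{example}
\label{ex:nonrigid}
Let $\bfk$ have characteristic $p > 0$, and let $A = \cO(\mu_p)$ be the group algebra of a cyclic group $\langle g \rangle$ of order $p$. It is not semisimple. By \cite[Theorem 0.1 and Lemma 1.2]{Sk2}, it is therefore a Hopf subalgebra of a Hopf algebra $H$ with bijective antipode that is not flat as a right $A$-module.

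Let $\cC$ be the equivariantization of $\Mod^H_\fd$ under conjugation by $\langle g \rangle$. This is the tensor category of pairs $(X, \phi)$, where $X \in \Mod^H_\fd$ and $\phi$ is a linear map with $\phi^p = \id$ such that the coaction sends $\phi(x)$ to $\phi(x_{(0)}) \otimes g x_{(1)} g^{-1}$. The $A$-comodules with $\phi = \id$ give a central inclusion $\Rep(\mu_p) \to \cC$, with half-braiding $v \otimes x \mapsto \phi^i(x) \otimes v$ for $v$ of degree $g^i$.

An object of $\Ind(\cC)_A$ is an ordinary $A$-bimodule via $g \cdot m = \phi(m) g$, and this defines a strong monoidal functor to ordinary $A$-bimodules. So an object having both duals is projective as an ordinary right $A$-module. Now $H$, with $\phi(h) = g h g^{-1}$ and right multiplication by $A$, is an object of $\Ind(\cC)_A$. It is thus a directed union of objects of $\cD$. If $\cD$ were rigid, $H$ would be flat over $A$. Hence $\cD$ is not rigid.
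\end{example}

\subsection{Exact sequences of Hopf algebras}
In this subsection all Hopf algebras have bijective antipodes. For a Hopf subalgebra $A \subset H$, let $A^+$ be the kernel of its counit. If $HA^+ = A^+H$, for instance if $A$ is normal, then $K = H/HA^+$ is a Hopf algebra. We write $\coK$ for the subalgebra of left $K$-coinvariants. Faithful flatness over $A$ in this situation is known, for example, when $A$ is finite-dimensional and normal \cite{Sch} and when $H$ is cosemisimple \cite{Chi}.

\begin{theorem}
\label{thm:Hopf}
Let $A \subset H$ be a Hopf subalgebra with $HA^+ = A^+H$, and put $K = H/HA^+$. The following are equivalent:
\begin{enumerate}
\item $H$ is co-Frobenius.
\item $A$ and $K$ are co-Frobenius, and $A = \coK$.
\end{enumerate}
If they hold, then $H$ is faithfully flat over $A$ and faithfully coflat over $K$ on both sides.
\end{theorem}

\begin{proof}
\underline{(2) $\Rightarrow$ (1)}.
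The ind-adjoint $(-) \mathbin{\square}_K H$ of $\Mod^H_\fd \to \Mod^K_\fd$ sends $\one$ to $\coK = A$. This is a direct sum of finite-dimensional comodules, so Theorem \ref{thm:criterion} applies.

\medskip
\underline{(1) $\Rightarrow$ (2)}.
Let $\cC = \Mod^H_\fd$. The algebra $A$ is regular for $\Mod^A_\fd$, and it is co-Frobenius by Lemma \ref{lem:basic} (d). Let $P \in \cC$ be non-zero and projective. By Lemma \ref{lem:selfinj} (b), $P \otimes A$ is a direct summand of $P \otimes H$ in $\Ind(\cC)_A$. The map
\[
\beta(x \otimes h) = x_{(0)} \otimes x_{(1)} h
\]
is an isomorphism in this category from $P \otimes H$ to a direct sum of $\dim P$ copies of $H$. Apply Takeuchi's functor $\Phi: \Ind(\cC)_A \to \Mod^K$, $M \mapsto M/MA^+$. We find that $P = \Phi(P \otimes A)$ is a direct summand of $K^{\oplus \dim P}$. So $P$ is an injective $K$-comodule, and $K$ is co-Frobenius by Lemma \ref{lem:char}.

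The natural map $M \to \Phi(M) \mathbin{\square}_K H$, $m \mapsto \overline{m_{(0)}} \otimes m_{(1)}$, is bijective for $M = H$. It is therefore bijective for $M = P \otimes A$, which means that $\beta(P \otimes A) = P \mathbin{\square}_K H$. The right-hand side contains $\beta(P \otimes \coK)$, and $A \subset \coK$. As $\beta$ is injective, $A = \coK$.

\medskip
\underline{Flatness and coflatness}.
The right $H$-comodule $H$ is a direct sum of objects $P$ as above, so it is injective in $\Mod^K$. The surjection $H \to K$ splits in $\Mod^K$ by Lemma \ref{lem:basic} (a). Thus $H$ is an injective cogenerator of $\Mod^K$, that is, it is right faithfully coflat over $K$. By \cite[Theorem 2]{Tak}, this implies that $H$ is right faithfully flat over $\coK = A$. The antipode gives the left-hand versions.
\end{proof}

\end{document}
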